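\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Hr}{H_{\rm rel}}
\newcommand{\Lt}{L_0^{\rm tot}}
\begin{document}
\baselineskip=18pt
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.25in}
\begin{center}
{\large\bf The no-ghost theorem for N=2 critical strings\\
in arbitrary backgrounds and pictures}
\end{center}
\vspace{.6cm}
\centerline{\bf Abstract}
\begin{quote}
\noindent
We compute the chiral BRST cohomology of the critical N=2 string, at every
ghost number and in every picture, for any matter sector which is closed
under spectral flow and has energy bounded below. In total picture $\pi$ it
is the cohomology of a complex of vector bundles on the twistor sphere,
twisted by $\cO(\pi)$ and built from two supercharges of the N=4 algebra.
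In flat space this gives the complete zero momentum cohomology and the
ground ring. In a general background with finite multiplicities we prove
that the physical states in the standard picture are the N=4 highest weight
states, provided that no representation of weight $-n(n+1)/2$, $n\ge1$,
occurs. For each of these representations the statement is false.
\end{quote}
\end{titlepage}

The critical N=2 string describes self-dual gravity in four dimensions
\cite{ov}, and its flat space spectrum is one massless scalar.
Bie\'nkowska \cite{b} proved the latter fact in the standard picture and
proposed a version for curved geometry. Spectral flow extends the matter
algebra to the small N=4 superconformal algebra (SCA), and the physical
states should be its highest weight states. Her argument treats Verma
modules of spin $j\ne0$ and leaves $j=0$ open. But when the extra currents
are the spectral flow operators, they act integrably at level one. Highest
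weight states then have $j=0$ or $\frac12$, and all the neutral ones belong
to the open case.

J\"unemann and Lechtenfeld \cite{jl} extended the flat space theorem to all
pictures at non-zero momentum. At zero momentum they found that the
cohomology depends on the picture, and computed it in the lowest ones. An
infinite ring of zero momentum classes was constructed in \cite{jlp} and
related to twistor theory in \cite{jlp,lp}; whether it exhausts ghost number
zero was left open in \cite{jlp}. In one family of curved backgrounds,
classes were obtained from null vectors \cite{kps}. Berkovits and Vafa
\cite{bv} introduced the N=4 topological string, whose states are defined
without ghosts, and matched its amplitudes with those of the N=2 string. We
know of no computation of the BRST cohomology for a general background.

In this letter we give one. We reduce the BRST complex, in any picture, to a
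small complex which contains no ghost oscillators. Neither unitarity nor
free fields are assumed. We then solve the flat space problem at all
momenta, including zero, and settle the case $j=0$ of the generalized
no-ghost theorem. That theorem turns out to hold except at the weights
$-1,-3,-6,\dots$, where it fails.

We work with one chirality, in the NS sector. The N=2 SCA at $c=6$ is
\begin{align}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac12m(m^2-1)\delta_{m+n},\nonumber\\
[L_m,J_n]&=-nJ_{m+n},\qquad [J_m,J_n]=2m\,\delta_{m+n},\nonumber\\
[L_m,G^\pm_r]&=(\tfrac m2-r)G^\pm_{m+r},\qquad
[J_m,G^\pm_r]=\pm G^\pm_{m+r},\nonumber\\
\{G^+_r,G^-_s\}&=2L_{r+s}+(r-s)J_{r+s}+2(r^2-\tfrac14)\delta_{r+s}.
\label{n2}
\end{align}
The N=4 SCA \cite{et,bv} is generated by these operators and two currents
$T^\pm$ of charge $\pm2$, with
\begin{equation}
[T^+_m,T^-_n]=J_{m+n}+m\delta_{m+n},\quad
[T^\pm_m,G^\pm_r]=0,\quad [T^\pm_m,G^\mp_r]=\tilde G^\pm_{m+r}.
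\label{n4}
\end{equation}
It has a group $SL(2)$ of outer automorphisms, which fix $L,J,T^\pm$ and
rotate $(G^+,\tilde G^+)$ as a doublet. The distinction between SU(2) and
SU(1,1) concerns only the hermitian form and does not affect cohomology. By
a {\em background} we mean a module $M$ of the N=4 SCA such that

(i) $L_0$ is diagonalizable and its real part is bounded below;

(ii) under $J,T^\pm$, the module $M$ is a direct sum of integrable highest
weight modules of level one.

\noindent
Submodules and quotients of backgrounds are backgrounds. Direct sums, for
instance over momenta, can be treated term by term.

Condition (ii) says that $T^\pm$ are the spectral flow operators. Let
$F=\mathbb C[J_{-1},J_{-2},\dots]$, and let $\Omega_q\subset M$ consist of
the vectors of charge $J_0=q$ killed by all $J_n$ with $n>0$. Define on $F$
\begin{equation}
V_\epsilon(z)=\exp\Big(\frac\epsilon2\sum_{n>0}\frac{J_{-n}}nz^n\Big)
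\exp\Big(-\frac\epsilon2\sum_{n>0}\frac{J_n}nz^{-n}\Big),
\label{V}
\end{equation}
so that $V_\epsilon(z)V_{\epsilon'}(w)=(1-w/z)^{\epsilon\epsilon'/2}
:\!V_\epsilon(z)V_{\epsilon'}(w)\!:$. By the Frenkel--Kac construction
\cite{fk}, $M=\bigoplus_{q\in\mathbb Z}\Omega_q\otimes F$ and
\begin{equation}
T^\pm(z)=S^{\pm1}z^{\pm q}\otimes V_{\pm2}(z)\quad
\mbox{on }\Omega_q\otimes F,
\label{FK}
\end{equation}
with $S:\Omega_q\to\Omega_{q+2}$ invertible. The operator
$h_\Omega=L_0-q^2/4$ on $\Omega_q$ commutes with $S$, so its real part is
bounded below uniformly in $q$.

The ghosts for $L,J,G^+,G^-$ are $x=c,t,\gamma^1,\gamma^2$, of weights
$h_x=-1,0,-\frac12,-\frac12$. Their antighosts obey
$\bar x(z)x(w)\sim(z-w)^{-1}$, and $\nu^c,\nu^t,\nu^1,\nu^2$ denote the
currents $:\!x\bar x\!:$, defined by point splitting. Writing $\oint$ for
the residue, the BRST operator is $Q=Q_0+Q_1+Q_2$ with
\begin{align}
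Q_0&=\oint\big[t(J-\nu^1+\nu^2)-2\gamma^1\gamma^2\bar c\,\big],\qquad
Q_1=\oint\big[\gamma^1G^++\gamma^2G^-\big],\nonumber\\
Q_2&=\oint:\!\big[c(L+L^\gamma+L^t+\tfrac12L^c)
+(\gamma^1\partial\gamma^2-\gamma^2\partial\gamma^1)\bar t\,\big]\!:.
\label{Q}
\end{align}
At $c=6$ the identity $Q^2=0$ follows from the operator products alone. It
thus holds in any representation of the ghosts in which every vector is
killed by all sufficiently high modes.

In the picture $(\pi_1,\pi_2)\in\mathbb Z^2$ \cite{fms} we put
$\pi=\pi_1+\pi_2$ and label the modes by
\begin{equation}
x(z)=\sum_nx_nz^{-n-s_x},\quad \bar x(z)=\sum_n\bar x_nz^{-n-1+s_x},\quad
s_{\gamma^i}=\pi_i,\ s_c=\pi,\ s_t=0.
\label{modes}
\end{equation}
The ghost Fock space consists of polynomials in $x_{-n}$ $(n\ge0)$ and
$\bar x_{-n}$ $(n\ge1)$. For $c$ the shift is just a choice of reference
state. Let $N_1,N_2,N_c,N_t$ count ghosts minus antighosts of each kind in
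a monomial, and let $N$ be their sum. Then $\nu^i_0=N_i+\pi_i$ and
$\nu^c_0=N_c-\pi$. The ghost number is $g=N-\pi$, so that the massless
scalar has $g=1$ in every picture.

Following \cite{jl}, the BRST complex $C$ consists of the states killed by
$\bar t_0$, by $J_0-\nu^1_0+\nu^2_0$ and by $\Lt$. Its cohomology $H^g$ is
called absolute. The relative cohomology $\Hr^g$, which is the space of
physical states, is that of the subcomplex killed also by
$\oint z\bar c(z)$. The two are linked by the standard exact sequence
\cite{fgz,jl}
\begin{equation}
\cdots\to\Hr^{g-2}\to\Hr^g\to H^g\to\Hr^{g-1}\to\Hr^{g+1}\to\cdots
\label{gysin}
\end{equation}

We can now state the main result. Put
\begin{equation}
R_q=\{v\in M:\ J_0v=qv,\ L_0v=\tfrac q2v\},\qquad
D_1=G^+_{-1/2},\quad D_2=\tilde G^+_{-1/2}.
\end{equation}
The $D_i$ map $R_q$ to $R_{q+1}$, square to zero and anticommute. Let $P_k$
be spanned by the monomials $u_1^au_2^b$ with $a+b=k$ and either $a,b\ge0$
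or $a,b<0$. All other monomials are set to zero, so $\dim P_k=|k+1|$. With
$D(u)=u_1D_1+u_2D_2$, let $W_\pi$ be the complex
\begin{equation}
\cdots\xrightarrow{D(u)}R_{-\pi-2}\otimes P_{-2}
\xrightarrow{D_2D_1}R_{-\pi}\otimes P_0
\xrightarrow{D(u)}R_{-\pi+1}\otimes P_1\xrightarrow{D(u)}\cdots
\label{W}
\end{equation}
Here $R_q\otimes P_{q+\pi}$ has degree $q$ if $q+\pi\ge0$ and degree $q+1$
if $q+\pi\le-2$.

{\em For every background, picture and ghost number,}
\begin{equation}
H^g(M;\pi_1,\pi_2)\cong H^g(W_{\pi_1+\pi_2}).
\label{main}
\end{equation}

The ingredients of $W_\pi$ are familiar. The supercharge $D(u)$ appears in
\cite{bv}, where the physical states of the topological string are defined
as $\ker D_1\cap\ker D_2$ modulo the image of $D_1D_2$. At charge one this
is $H^1(W_{-1})$. Complexes of the shape (\ref{W}) occur in open superstring
field theory \cite{kostz} and as Tate resolutions over an exterior algebra
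\cite{efs}. What is new is their equivalence with the BRST complex. The
proof uses a filtration, in the spirit of \cite{fgz}, together with an
algebraic form of the large Hilbert space sequences of \cite{nq,jl}.

The first step is to organize the gradings. Put
\begin{equation}
a=N_1+N_c,\qquad b=N_2+N_c,\qquad f=a+b-\pi=g+N_c-N_t.
\end{equation}
Then $f$ is the zero mode of the current $j=\nu^1+\nu^2+2\nu^c$, and $Q_k$
raises $f$ by $k$. Let $\cK(a,b)$ be the tensor product of $F$ with the
space of ghost polynomials which have charges $a,b$ and do not contain
$t_0$. Let $\Delta$ be the level on $\cK(a,b)$, in which $J_{-n}$, $x_{-n}$
and $\bar x_{-n}$ count $n$, and put $\ell=\Delta-ab$. The charge constraint
shows that $C$ is the kernel of $\Lt$ in
\begin{equation}
\bigoplus_{a,b}\Omega_{a-b+\pi_1-\pi_2}\otimes\cK(a,b).
\label{dec}
\end{equation}
The modes $x_{-n}$ and $\bar x_{-n}$ raise $\Lt$ by $n\pm(h_x-s_x)$. The
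ghost reference state has weight
$\frac12\pi(\pi+3)-\frac12\sum_i\pi_i(\pi_i+2)$. Adding the matter weight,
we find
\begin{align}
\Lt&=h_\Omega+\Delta+\tfrac14(a-b)^2-\tfrac12(\pi+1)(a+b)
+\tfrac14\pi(\pi+2)\nonumber\\
&=h_\Omega+\ell+\tfrac14f^2-\tfrac12f.
\label{L0}
\end{align}
Every $\bar\gamma^i_{-n}$ has positive level, and $c,t$ are fermions, so
\[
\Delta\ge\max(0,-N_1-N_2)+\tfrac12N_c(N_c-1)+\tfrac12N_t^2.
\]
Insert this in the first line of (\ref{L0}), eliminate $N_1+N_2$ in favour
of $g$, and absorb the terms linear in $N_c,N_t$ into the squares. On $C$ we
obtain
\begin{equation}
\max(0,-g)-\tfrac12(\pi+1)g+\tfrac14(N_c^2+N_t^2)\le\mbox{const}.
\label{bound}
\end{equation}
Thus $f$ takes finitely many values at each $g$, and the spectral sequence
of the filtration by $f$ converges. Its first term is $E_1=H(C,Q_0)$. We
also learn that $g$ is bounded below for $\pi\ge-2$ and bounded above for
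$\pi\le-2$.

The second step is to compute $E_1$. In the modes (\ref{modes}),
\begin{equation}
Q_0=\sum_{n\ne0}t_{-n}(J_n-\nu^1_n+\nu^2_n)
-2\sum_{m,n}\gamma^1_m\gamma^2_n\bar c_{-m-n}.
\label{Q0}
\end{equation}
This acts on $\cK(a,b)$ alone, preserves $\Delta$, and depends neither on
$M$ nor on the picture. The currents $\nu^i$ have level $-1$ and $\nu^c$ has
level $1$. It follows that the modes $j_n$ commute with $Q_0$ and obey
$[j_m,j_n]=2m\delta_{m+n}$, exactly as the $J_n$ do. We claim that
\begin{equation}
H\cK(a,b)=\begin{cases}
\mathbb C[j_{-1},j_{-2},\dots]\,e_{ab}&\mbox{if }a,b\ge0\mbox{ or }a,b<0,\\
0&\mbox{otherwise},\end{cases}
\label{lemma}
\end{equation}
where $e_{ab}$ is a Fock vacuum for $j$ with $\ell=0$. It has $N=a+b$ when
$a,b\ge0$, and $N=a+b+1$ when $a,b<0$.

To see this, let $\cT(a,b)$ be defined like $\cK(a,b)$, but with negative
powers of the single variable $\gamma^1_0$ allowed. At fixed $\Delta$ it is
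finite dimensional. The terms of $Q_0$ change the power of $\gamma^1_0$ by
at most one, and those which raise it are
\begin{equation}
-\gamma^1_0\Big(\sum_{n\ne0}t_{-n}\bar\gamma^1_n
+2\sum_n\gamma^2_{-n}\bar c_n\Big).
\end{equation}
Up to invertible factors this is the Koszul differential
$\gamma^1_{-n}\mapsto t_{-n}$, $\bar t_{-n}\mapsto\bar\gamma^1_{-n}$,
$\bar\gamma^2_{-n}\mapsto\bar c_{-n}$ $(n\ge1)$ and
$c_{-n}\mapsto\gamma^2_{-n}$ $(n\ge0)$. It pairs off all ghost variables
except $\gamma^1_0$. Its cohomology is therefore zero for $b\ne0$, and is
$F\otimes(\gamma^1_0)^a$ for $b=0$. The latter space lies in the single
degree $N=a$, so the other terms of $Q_0$ cannot change its size. Hence
$H\cT(a,b)=0$ for $b\ne0$. The vector $(\gamma^1_0)^a$ spans the level zero
part of $\cT(a,0)$. Its class generates a Fock module for $j$, which is all
of $H\cT(a,0)$ because the dimensions agree at each level.

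The quotient $\cT/\cK$ is again a Fock space. The vector
$(\gamma^1_0)^{-1}c_0$ is a reference state for the relabelled modes
\[
\gamma'^{1}_n=\gamma^1_{n-1},\quad\bar\gamma'^{1}_n=\bar\gamma^1_{n+1},\quad
c'_n=c_{n-1},\quad\bar c'_n=\bar c_{n+1}.
\]
The operators (\ref{Q0}) and $j_n$ $(n\ne0)$ keep their form in these modes.
The new gradings are $a'=a$, $b'=b-1$, $N'=N$ and $\Delta'=\Delta-a$, whence
$\ell'=\ell$. We obtain an exact sequence of complexes
\begin{equation}
0\to\cK(a,b)\to\cT(a,b)\to\cK(a,b-1)\to0
\label{ses}
\end{equation}
which respects $N$, $\ell$ and the $j_n$. For $b\ne0$ its connecting map
$H\cK(a,b-1)\to H\cK(a,b)$ is an isomorphism, which preserves $\ell$ and
raises $N$ by one.

If $a<0\le b$, it follows that $H\cK(a,b)\cong H\cK(a,b')$ for all $b'>b$.
But $\ell\ge|a|b'$ on $\cK(a,b')$, because $\Delta\ge0$. Letting $b'$ grow
gives $H\cK(a,b)=0$. The symmetry $\gamma^1\leftrightarrow\gamma^2$,
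$(J,t,\bar t)\to-(J,t,\bar t)$ gives the same for $b<0\le a$. The sequence
(\ref{ses}) at $b=0$ now yields $H\cK(a,0)\cong H\cT(a,0)$ for $a\ge0$, and
$H\cK(a,-1)\cong H\cT(a,0)$ for $a<0$. The connecting maps reach all other
values of $b$, and (\ref{lemma}) is proved.

So the oscillators of $J$ are gauged away, and those of $j$ take their
place. For $\omega\in\Omega_{a-b+\pi_1-\pi_2}$ and a polynomial $\phi$ we
identify
\begin{equation}
\omega\otimes\phi(j)e_{ab}\ \longleftrightarrow\
\big(S^m\omega\otimes\phi(J)\big)\,u_1^au_2^b,\qquad m=b-\pi_1.
\label{id}
\end{equation}
The vector of $M$ on the right has charge $f$. By (\ref{L0}), $\Lt$ becomes
$L_0-\frac12J_0$. Therefore $E_1=\bigoplus_fR_f\otimes P_{f+\pi}$, with the
degrees stated after (\ref{W}).

The third step is to find the differential $d_1$ induced by $Q_1$. The
commutators with $J_n$ imply the factorizations
$G^+(z)=\chi_1(z)\otimes V_1(z)$ and $G^-(z)=\chi_2(z)\otimes V_{-1}(z)$,
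where $\chi_i$ are fields on $\bigoplus\Omega_q$. Substitute these and
(\ref{FK}) into $[T^+(z),G^+(w)]=0$ and
$[T^+(z),G^-(w)]=\delta(z-w)\tilde G^+(w)$, and use the product rule for the
$V_\epsilon$. The result is
\begin{align}
&\chi_1(z)S=-zS\chi_1(z),\qquad\chi_2(z)S=-z^{-1}S\chi_2(z),\nonumber\\
&\tilde G^+(z)=z^qS\chi_2(z)\otimes V_1(z)\quad\mbox{on }\Omega_q\otimes F.
\label{flow}
\end{align}
On the BRST side,
\begin{align}
&Q_1=\oint\big[z^{-\pi_1}\chi_1(z)Z_1(z)+z^{-\pi_2}\chi_2(z)Z_2(z)\big],
\nonumber\\
&Z_1(z)=V_1(z)\sum_n\gamma^1_nz^{-n},\qquad
Z_2(z)=V_{-1}(z)\sum_n\gamma^2_nz^{-n}.
\end{align}
The fields $Z_i$ commute with $Q_0$. They satisfy $[j_n,Z_i(z)]=z^nZ_i(z)$
and $[\Delta,Z_i(z)]=z\partial_zZ_i(z)$, and these relations determine a
field between two Fock modules up to a constant. Since $e_{ab}$ has level
$ab$, the action on $H\cK(a,b)$ must be
\begin{align}
Z_1(z)\,\phi\,e_{ab}&=\lambda_{ab}\,z^b\,(V_1(z)\phi)\,e_{a+1,b},\nonumber\\
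Z_2(z)\,\phi\,e_{ab}&=\mu_{ab}\,z^a\,(V_1(z)\phi)\,e_{a,b+1},
\label{Z}
\end{align}
with $V_1$ now built from $j$.

The constant $\lambda_{ab}$ is non-zero whenever both $e_{ab}$ and
$e_{a+1,b}$ exist. Indeed, the maps in (\ref{ses}) commute with $Z_1$ up to
a power of $z$, so it suffices to check this on $H\cT(a,0)$. There
$Z_1(z)(\gamma^1_0)^a=(\gamma^1_0)^{a+1}+O(z)$. The same holds for
$\mu_{ab}$ by symmetry. Next, the definition of the $Z_i$ gives
\[
(1-w/z)^{1/2}Z_1(z)Z_2(w)=(1-z/w)^{1/2}Z_2(w)Z_1(z),
\]
which by (\ref{Z}) means
$\lambda_{a,b+1}\mu_{ab}=-\mu_{a+1,b}\lambda_{ab}$. The numbers
$(-1)^b\lambda_{ab}$ and $(-1)^b\mu_{ab}$ thus have trivial holonomy around
every unit square in either quadrant. We may therefore rescale the $e_{ab}$
so that $\lambda_{ab}=\mu_{ab}=(-1)^b$.

Under (\ref{id}), the integrand of $Q_1$ now sends $S^m\omega\otimes\phi$ to
\[
(-1)^b\big[u_1z^mS^m\chi_1(z)\omega
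+u_2z^{f-m}S^{m+1}\chi_2(z)\omega\big]\otimes V_1(z)\phi,
\]
where we used $a-\pi_2=f-m$. By (\ref{flow}) this equals
$(-1)^{\pi_1}(u_1G^+(z)+u_2\tilde G^+(z))$ applied to
$S^m\omega\otimes\phi$. Taking the residue gives $d_1=(-1)^{\pi_1}D(u)$.

The last step concerns the higher differentials. The map $d_r$ changes $g-f$
by $1-r$. On $E_1$ we have $g-f=1$ for $a+b\le-2$ and $g-f=0$ for $a+b\ge0$.
The only remaining possibility is thus $d_2$ from $f=k$ to $f=k+2$, where
$k=-\pi-2$.

Let $C'$ be the BRST complex in the picture $(\pi_1+1,\pi_2)$, and let $C''$
be obtained from $C'$ by inverting $\gamma^1_0$. The relabelling which led
to (\ref{ses}) is precisely the change of picture in (\ref{modes}). Hence
$0\to C'\to C''\to C\to0$ is exact and respects $f$ and each of
$Q_0,Q_1,Q_2$. At $f=k$ the $Q_0$ cohomology of $C''$ comes from $\cT(-1,0)$
and maps isomorphically onto that of $C$. At $f=k+1$ it comes from
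$\cT(0,0)$ and is the isomorphic image of that of $C'$.

Take $v\in R_k$ of definite parity, and represent it by a $Q_0$ cocycle
$w_0\in C''$ with $f=k$. By the last remark there is $w_1\in C''$ with
$f=k+1$ such that $y_1=Q_1w_0+Q_0w_1$ lies in $C'$. The computation of $d_1$
applies to $Z_1:H\cT(-1,0)\to H\cT(0,0)$, while $Z_2$ lands in
$H\cT(-1,1)=0$. So the class of $y_1$ is $D_1v$ times a non-zero constant.

Put $y_2=Q_2w_0+Q_1w_1$. By definition, its image in $C$ represents $d_2v$.
From $Q^2=0$ we get $Q_0y_2=-Q_1y_1$, an equation in $C'$. The left side
represents the connecting map $H\cK(0,0)\to H\cK(0,1)$ applied to $d_2v$.
That map is an isomorphism of Fock modules, so the class is a non-zero
multiple of $u_2\,d_2v$. The right side represents a non-zero multiple of
$D(u)D_1v=u_2D_2D_1v$. Hence $d_2$ equals $D_2D_1$ up to a non-zero
constant, which can depend on $v$ only through its parity. Thus
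$E_\infty=H(W_\pi)$. Only one value of $f$ occurs at each $g$, and
(\ref{main}) follows.

The result has a geometric form. Regard $u_1,u_2$ as homogeneous coordinates
on the twistor sphere $\mathbb P^1$. Then $P_k$ is $H^0(\cO(k))$ for $k\ge0$
and $H^1(\cO(k))$ for $k\le-2$. Consider the complex of vector bundles
\begin{equation}
{\cal R}:\quad\cdots\to R_q\otimes\cO(q)\xrightarrow{D(u)}
R_{q+1}\otimes\cO(q+1)\to\cdots
\label{R}
\end{equation}
From now on we assume that the eigenspaces of $L_0$ are finite dimensional.
Then $R=\bigoplus R_q$ is finite dimensional, since
$q/2\ge q^2/4-\mbox{const}$ whenever $R_q\neq0$.

The complex $W_\pi$ computes the hypercohomology of
${\cal R}\otimes\cO(\pi)$. Only its middle arrow needs checking. The
operator $D(u)$ sends the \v Cech cocycle $v/u_1u_2$ to the difference of
the local sections $D_1v/u_2$ and $-D_2v/u_1$, and it sends both of these to
$D_2D_1v$. In terms of the cohomology sheaves $\cH^q$ of ${\cal R}$, the
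theorem (\ref{main}) therefore gives an exact sequence
\begin{equation}
0\to H^1(\mathbb P^1,\cH^{g-1}(\pi))\to H^g\to
H^0(\mathbb P^1,\cH^g(\pi))\to0.
\label{sheaf}
\end{equation}

We apply this first to flat space. Let $\psi_A$, $A=1,2$, be the fermions of
charge one, and $\bar\psi^A$ their conjugates. In a spinor basis
$\alpha^{iA}$ for the four bosonic currents,
$G^+=\alpha^{1A}\psi_A$ and $\tilde G^+=\alpha^{2A}\psi_A$. The momentum is
a matrix $p^{iA}$, and the weight of the ground state $|p\rangle$ is
proportional to $\det p$. The operators $\bar\psi^A_{1/2}$ preserve $R$, and
\begin{equation}
\{D(u),\bar\psi^A_{1/2}\}=u_ip^{iA}.
\end{equation}
If $\det p\ne0$, every fibre of ${\cal R}$ is therefore exact, and all $H^g$
vanish. By (\ref{gysin}) and the bound on $g$, so do all $\Hr^g$.

If $\det p=0$, then $R$ is the exterior algebra on the $\psi_{A,-1/2}$
acting on $|p\rangle$, and $D(u)=u_ip^{iA}\psi_{A,-1/2}$. For $p\ne0$ this
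operator has a simple zero at one point of $\mathbb P^1$. Then $\cH^0=0$,
while $\cH^1$ and $\cH^2$ have length one. So $H^1=H^2=\mathbb C$ in every
picture and nothing else survives, in agreement with \cite{b,jl}.

At $p=0$ the $D_i$ vanish on $R$, and $R_0,R_1,R_2$ have dimensions $1,2,1$.
{\em The following list contains all the non-zero cohomology at zero
momentum:}
\begin{align}
\pi\ge-1:\quad&\dim H^{0,1,2}=\pi+1,\ 2(\pi+2),\ \pi+3,\nonumber\\
&\dim\Hr^0=\pi+1,\qquad\dim\Hr^g=2(\pi+2)\quad(g\ge1);\nonumber\\
\pi=-2:\quad&\dim H^1=\dim H^2=\dim\Hr^1=1;\nonumber\\
\pi\le-3:\quad&\dim H^{1,2,3}=|\pi+1|,\ 2|\pi+2|,\ |\pi+3|,\nonumber\\
&\dim\Hr^2=|\pi+3|,\qquad\dim\Hr^g=2|\pi+2|\quad(g\le1).
\label{zero}
\end{align}

The absolute groups are read off from (\ref{W}). For the relative ones,
split the Fock space into the parts with an even and an odd number of matter
oscillators. Both are backgrounds, and for $\pi\ne-2$ each has $H^g\ne0$
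only for one parity of $g$. Suppose $\pi\ge-1$. For $g$ of the other parity
the map $\Hr^{g-2}\to\Hr^g$ is onto, so these groups vanish because $g$ is
bounded below. The sequence (\ref{gysin}) then gives
$\dim\Hr^g=\dim\Hr^{g-2}+\dim H^g$. Suppose $\pi\le-3$. For $g$ of the other
parity the map $\Hr^{g-1}\to\Hr^{g+1}$ is injective, so these groups vanish
because $g$ is bounded above. Then
$\dim\Hr^{g-1}=\dim\Hr^{g+1}+\dim H^g$.

At $\pi=-2$ the ghost number is bounded on both sides. By (\ref{gysin}), the
lowest non-zero $\Hr^g$ injects into $H^g$, and the highest is a quotient of
$H^{g+1}$. So in any background
\begin{equation}
\pi=-2,\ \ H^g=0\ (g\ne1,2)\quad\Longrightarrow\quad
\Hr^1\cong H^1,\ \ \Hr^g=0\ (g\ne1).
\label{rel}
\end{equation}
This establishes (\ref{zero}).

For $\pi=-1,-2$ the list agrees with the direct computations of \cite{jl}.
At $\pi=0$, $g=1$ it gives the four states found in \cite{b}. For
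$\pi\ge0$, ref.~\cite{jlp} proves the independence of the $\pi+1$ classes
$(X^+)^{\pi_1+n}(X^-)^{\pi_2-n}A^n$, where $X^\pm$ are the picture raising
operators and $A$ is spectral flow. By (\ref{zero}) they span $\Hr^0$, which
answers the question left open there: {\em the ground ring in pictures
$\pi\ge0$ is exactly $\mathbb C[X^+,X^-,A^{\pm1}]$.} On the other hand, the
$4(\pi+1)$ classes of ghost number one listed as independent in \cite{jlp}
must be dependent for $\pi\ge1$. Indeed, in the notation of that paper their
eigenvalues $h^nk^a$, $h^n\bar k^{\bar a}$ are related by $\bar k^0=hk^1$
and $\bar k^1=hk^0$, which leaves $2(\pi+2)$ functions.

We turn to an arbitrary geometry. A coherent sheaf on $\mathbb P^1$ splits,
so $\cH^q$ is a sum of line bundles $\cO(d_{q,i})$ and a torsion sheaf of
some length $\rho_q$. By (\ref{sheaf}),
\begin{equation}
\dim H^g=\rho_g+\sum_i\max(0,\pi+1+d_{g,i})
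+\sum_i\max(0,-\pi-1-d_{g-1,i}).
\label{dim}
\end{equation}
A bounded complex of vector bundles is exact if and only if all its fibres
are. It is exact at the generic point if and only if some fibre is. We
conclude that {\em the absolute cohomology vanishes in all pictures if and
only if $D(u)$ is acyclic on $R$ for every $u\ne0$. It is independent of the
picture if and only if $D(u)$ is acyclic for at least one $u$. Otherwise its
dimension grows linearly with $|\pi|$.} Moreover, an outer automorphism only
rotates $\mathbb P^1$. The spaces $H^g$ are thus the same for all N=2
subalgebras related by the outer $SL(2)$, even when this group is not a
symmetry of $M$.

We can now prove the generalized no-ghost theorem. Let $L(h)$ be the
irreducible N=4 module with a highest weight vector of weight $h$ and spin
$j=0$. It is a background, being a subquotient of a flat Fock space. Call
$h$ {\em exceptional} if $h=-\frac12n(n+1)$ for an integer $n\ge1$.

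{\em Let $\pi=-2$. If $M$ has no subquotient $L(h)$ with $h$ exceptional,
then $\Hr^g=0$ for $g\ne1$, and $\Hr^1$ is isomorphic to the space of N=4
highest weight vectors with $L_0=J_0=0$. For each exceptional $h$, the
module $L(h)$ has physical states at a ghost number $g\le0$.}

The N=4 generators change $L_0-\frac12J_0$ by integers. Only the summand of
$M$ on which this operator is integral contributes, so we discard the rest.
Consider first a background $U$ generated by a neutral highest weight vector
$v$ of integer weight $h$. Let $U'$ be the N=2 submodule generated by $v$.
By (\ref{flow}),
\begin{equation}
G^\pm_rS=-SG^\pm_{r\pm1},
\label{GS}
\end{equation}
so each $S^mU'$ is an N=2 submodule. Their sum is stable under $T^\pm$ by
(\ref{FK}). Hence
\begin{equation}
U=\sum_{m\in\mathbb Z}S^mU'.
\label{U}
\end{equation}

We use the N=2 determinant formula \cite{bfk}. At $c=6$ and charge zero it
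says that the Verma module of weight $h$ is irreducible unless
$8h=1-(r+2s)^2$ with integers $r,s\ge1$, or $8h=1-4l^2$ with
$l\in\mathbb Z+\frac12$. Let $h$ be a negative integer which is not
exceptional. Then neither equation has a solution, and $U'$ is an
irreducible Verma module.

Every $G^\pm_r$ is acyclic on this module. For $r<0$ this follows from the
Poincar\'e--Birkhoff--Witt theorem. For $r>0$ it follows by transposition
with respect to the non-degenerate contravariant form. By (\ref{GS}) and
(\ref{U}), $U$ is a sum, and hence a direct sum, of irreducible N=2 modules
on which $D_1$ is acyclic. The same argument applies after twisting $U$ by
an outer automorphism. So every $D(u)$ is acyclic, and $U$ has no BRST
cohomology.

This $U$ is also irreducible. A non-zero N=4 submodule contains a copy of
some $S^mU'$, and thus a vector of $\Omega_{2m}$ with $h_\Omega=h$. Applying
$S^{-m}$ gives a multiple of $v$. Therefore $U=L(h)$.

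Now let $M$ satisfy the hypothesis, and suppose that its lowest weight $h$
is negative. By (ii), the lowest eigenspace $M_h$ contains only spins $0$
and $\frac12$. If $v\in M_h$ had charge one, $G^+_{-1/2}v$ would have charge
two and weight $h+\frac12$. It would then vanish, since $\Omega_2=S\Omega_0$
has $L_0\ge h+1$. Applying $G^-_{1/2}$ would give $h=\frac12$, which is
excluded. So $M_h$ is neutral, and $h$ is an integer which by hypothesis is
not exceptional.

The submodule $M'$ generated by $M_h$ is thus a direct sum of $\dim M_h$
copies of $L(h)$. The same is true of the submodule of the contragredient
module $M^*$ generated by its lowest eigenspace. Let $M''\subset M$ be the
annihilator of that submodule. It has no vector of weight $h$, so
$M'\cap M''=0$. Comparing dimensions at each weight gives
$M=M'\oplus M''$. The summand $M'$ has neither cohomology nor highest weight
vectors of weight zero. After finitely many such steps we may assume that
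$L_0\ge0$ on $M$.

In that case $R_q=0$ for $q<0$. Also $h_\Omega\ge-\frac14$, which forces
$R_q=0$ for $q>2$. The space $R_0$ consists of the highest weight vectors
with $L_0=J_0=0$, and $R_2=SR_0$ is mapped isomorphically onto $R_0$ by
$T^-_1$. The complex $W_{-2}$ is reduced to $D_2D_1:R_0\to R_2$. This map is
zero, because for $v\in R_0$
\[
T^-_1D_2D_1v=G^-_{1/2}G^+_{-1/2}v=(2L_0-J_0)v=0.
\]
Hence $H^1=R_0$ and $H^2=R_2$, and (\ref{rel}) proves the first assertion.

For the second, take $U=L(h)$ with $h=-\frac12n(n+1)$. This module has a
grading $\tau$ in which $v$ and $S$ have degree $0$, $G^\pm$ have degree
$\pm1$, and $\tilde G^\pm$ have degree $\mp1$. On $U'$ we have $\tau=J_0$
and $L_0\ge h+\frac12\tau^2$. By (\ref{U}), any state of charges $(q,\tau)$
then obeys
\begin{equation}
L_0-\tfrac12J_0\ge h+\tfrac14(\tau^2+q^2-2q).
\label{est}
\end{equation}
The vectors $v_k=G^+_{-k+1/2}\cdots G^+_{-3/2}G^+_{-1/2}v$ satisfy, by
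(\ref{n2}),
\begin{equation}
G^-_{k+1/2}v_{k+1}=\big(2h+k(k+1)\big)v_k.
\end{equation}
Thus $v_n\ne0$, while $v_{n+1}$ has zero norm. The joint eigenspaces of
$L_0,J_0,\tau$ are orthogonal for the contravariant form, and $v_{n+1}$
spans the one in which it lies. Since the form is non-degenerate on $L(h)$,
we have $v_{n+1}=0$.

The vector $w=S^{-n}v_n$ has $(q,\tau)=(-n,n)$ and saturates (\ref{est}), so
it lies in $R_{-n}$. By (\ref{GS}), $D_1w=\pm S^{-n}v_{n+1}=0$. Therefore
$w\,u_1^{-n-1}u_2^{-1}$ is a cocycle of degree $1-n$ in $W_{-2}$. If it were
exact, we could write $w=D_1w'+D_2w''$ with $w',w''\in R$ of charges
$(-n-1,n-1)$ and $(-n-1,n+1)$. For these charges the right side of
(\ref{est}) equals $1$ and $n+1$, so $w'=w''=0$, a contradiction. Hence
$H^{1-n}\ne0$. By (\ref{gysin}), $\Hr^{1-n}$ or $\Hr^{-n}$ is non-zero, and
the theorem is proved. These classes owe their existence to a null vector,
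like the Lian--Zuckerman states of the bosonic string \cite{lz} and the
states of \cite{kps}.

We end with the limits of these results. The absence of exceptional
subquotients is sufficient but not necessary. A flat Fock space whose ground
state has weight $-1$ has $L(-1)$ as a subquotient and yet has no
cohomology. In such cases one must return to (\ref{main}), which needs no
such hypothesis. The Verma modules of \cite{b} do not satisfy (ii) and are
not treated here, nor are matter systems with energy unbounded below.
Finally, (\ref{main}) is an isomorphism of vector spaces, and we have not
compared the products on its two sides.

\begin{thebibliography}{99}
\bibitem{ov} H. Ooguri and C. Vafa, Nucl. Phys. B361 (1991) 469.
\bibitem{b} J. Bie\'nkowska, {\em The generalized no-ghost theorem for N=2
SUSY critical strings}, hep-th/9111047.
\bibitem{jl} K. J\"unemann and O. Lechtenfeld, {\em Chiral BRST cohomology
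of N=2 strings at arbitrary ghost and picture number}, hep-th/9712182.
\bibitem{jlp} K. J\"unemann, O. Lechtenfeld and A. D. Popov, {\em Non-local
symmetries of the closed N=2 string}, hep-th/9901164.
\bibitem{lp} O. Lechtenfeld and A. D. Popov, {\em Closed N=2 strings:
picture-changing, hidden symmetries and SDG hierarchy}, hep-th/9912154.
\bibitem{kps} A. Konechny, A. Parnachev and D. A. Sahakyan, {\em The ground
ring of N=2 minimal string theory}, hep-th/0507002.
\bibitem{bv} N. Berkovits and C. Vafa, {\em N=4 topological strings},
Nucl. Phys. B433 (1995) 123, hep-th/9407190.
\bibitem{et} T. Eguchi and A. Taormina, Phys. Lett. B196 (1987) 75.
\bibitem{fk} I. B. Frenkel and V. G. Kac, Invent. Math. 62 (1980) 23.
\bibitem{fms} D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B271
(1986) 93.
\bibitem{fgz} I. B. Frenkel, H. Garland and G. J. Zuckerman, Proc. Natl.
Acad. Sci. USA 83 (1986) 8442.
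\bibitem{kostz} M. Kroyter, Y. Okawa, M. Schnabl, S. Torii and B. Zwiebach,
JHEP 03 (2012) 030.
\bibitem{efs} D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, Trans. Amer.
Math. Soc. 355 (2003) 4397.
\bibitem{nq} F. J. Narganes-Quijano, Phys. Lett. B212 (1988) 292.
\bibitem{bfk} W. Boucher, D. Friedan and A. Kent, Phys. Lett. B172 (1986)
316; M. Kato and S. Matsuda, Phys. Lett. B184 (1987) 184.
\bibitem{lz} B. H. Lian and G. J. Zuckerman, Phys. Lett. B254 (1991) 417.
\end{thebibliography}
\end{document}
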